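\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\btheta}{{\boldsymbol\theta}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Total positivity and non-vanishing in the Schur expansions of the Witten--Kontsevich and $r$-spin tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
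\maketitle

\begin{abstract}
Balogh and Yang identified Zhou's numbers with the affine coordinates of the Witten--Kontsevich point of the Sato Grassmannian. We show that, up to explicit signs and scale factors, these coordinates form three strictly totally positive Gram matrices. Hence a Schur polynomial occurs in the Witten--Kontsevich tau function if and only if its partition has empty $3$-core. We determine the sign of every coefficient and give two-sided bounds with optimal exponents.

For the $r$-spin tau function we prove the corresponding criterion, with $(r+1)$-cores, for all $r\not\equiv1\pmod{24}$, together with an exact formula for a $p$-adic valuation of each coefficient. In the remaining class the criterion fails for infinitely many $r$, for instance for $r=313$. For fixed $k$, the number of $r\le X$ for which it fails in degree at most $k(r+1)$ has exact order $\log X$.
\end{abstract}

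\section{Introduction}
The intersection numbers of $\psi$-classes on the moduli spaces of stable curves are collected in the \emph{Witten--Kontsevich tau function}
\begin{equation}
Z(\mathbf t)=\exp\Big(\sum_{g,n}\frac1{n!}\sum_{k_1,\dots,k_n\ge0}t_{k_1}\cdots t_{k_n}\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\Big).
\end{equation}
As conjectured by Witten \cite{Witten} and proved by Kontsevich \cite{Kontsevich}, it solves the KdV hierarchy. It therefore corresponds to a point of the Sato Grassmannian. We recall this point together with its $r$-spin analogues.

For an integer $r\ge2$ consider the Kac--Schwarz operator \cite{KS}
\begin{equation}
Q=\lambda-\lambda^{1-r}\p_\lambda+\frac{r-1}{2\lambda^r}.
\end{equation}
Let $c=1+\mathcal O(\lambda^{-1})$ be the unique formal solution of $Q^rc=\lambda^rc$. The space $W^{(r)}=\Span_\C\{Q^nc\}_{n\ge0}$ has a unique basis of the form
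\begin{equation}\label{basis}
\lambda^n+\sum_{m\ge0}A^{(r)}_{m,n}\lambda^{-m-1},\qquad n\ge0,
\end{equation}
and the rational numbers $A^{(r)}_{m,n}$ are its \emph{affine coordinates}. Its tau function is
\begin{equation}\label{tau}
\tau^{(r)}(\btheta)=\sum_\mu A^{(r)}_\mu s_\mu(\btheta),\qquad
A^{(r)}_\mu=(-1)^{n_1+\dots+n_d}\det_{1\le a,b\le d}\big(A^{(r)}_{m_a,n_b}\big).
\end{equation}
Here $\mu=(m_1,\dots,m_d\,|\,n_1,\dots,n_d)$ runs over all partitions in Frobenius notation, and $s_\mu$ is the Schur function with power sums $l\theta_l$. For $r=2$ we drop the superscript. In that case $\tau=Z$ with $t_k=-(2k+1)!!\,\theta_{2k+1}$ \cite{KS,IZ,BY}. In general $\tau^{(r)}$ is the generalized Kontsevich model with monomial potential. After a rescaling of the times it is Witten's $r$-spin partition function, by \cite{FSZ}; see \cite{GJYZ} for a recent account.

Zhou \cite{Zhou} found an explicit formula of the type \eqref{tau} for $Z$. The main theorem of Balogh and Yang \cite[Thm.\,1.1]{BY} identifies his numbers, after rescaling, with the $A_{m,n}$, and gives a recursion, a symmetry and a generating series for them. For general $r$, a recursive procedure is due to Ding, Li and Meng \cite{DLM}, and a closed generating series to Guo, Ji and Yang \cite{GJY}.

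These results describe the entries of the matrix $(A^{(r)}_{m,n})$. The coefficients of the tau function are its minors, and the formulas leave open which minors vanish, what their signs are, and how large they are. For example, by the table in \cite{Zhou}, the part of $Z$ of degree $6$ is
\begin{multline}\label{deg6}
\tfrac1{1152}\big(385s_{(6)}+455s_{(5,1)}+385s_{(4,1^2)}-70s_{(3,3)}-50s_{(3,2,1)}\\
-70s_{(2^3)}+385s_{(3,1^3)}+455s_{(2,1^4)}+385s_{(1^6)}\big).
\end{multline}
Both signs occur, and two partitions are missing.

There is also an expansion of $Z$ in Schur $Q$-functions with factorized coefficients, proposed by Mironov and Morozov \cite{MM} and proved by Liu and Yang \cite{LY}. It expresses $A_\mu$ as a sum with terms of both signs. The search in \cite{MM2} for an analogue with $r>2$ did not produce factorized coefficients. On the arithmetic side, Dubrovin, Yang and Zagier \cite{DYZ} studied the denominators of the one-point $r$-spin numbers. We are not aware of earlier results on the non-vanishing or the signs of all the $A^{(r)}_\mu$.

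To state our results, put $N=r+1$. For a partition $\mu$ and $0\le\e\le r$, let
\begin{equation}\label{IJ}
I_\e=\big\{i: Ni+r-\e\in\{m_1,\dots,m_d\}\big\},\quad
J_\e=\big\{j: Nj+\e\in\{n_1,\dots,n_d\}\big\}.
\end{equation}
One says that $\mu$ has \emph{empty $N$-core} if it can be reduced to $\emptyset$ by removing rim hooks of length $N$. This happens exactly when $|I_\e|=|J_\e|$ for all $\e$. In that case we put $d_\e=|I_\e|$, and we denote by $\mu^\e$ the partition with Frobenius coordinates $(I_\e\,|\,J_\e)$. The $\mu^\e$ form the $N$-quotient of $\mu$, and $|\mu|=N\sum_\e|\mu^\e|$. We let $\sigma_\mu$ be the unique permutation of $\{1,\dots,d\}$ such that $N$ divides every $m_a+n_{\sigma_\mu(a)}+1$, and such that $\sigma_\mu(a)<\sigma_\mu(b)$ whenever $a<b$ and $m_a\equiv m_b\pmod N$.

For $0<\nu<1$ and $i,j,k,d\ge0$ define
\begin{gather}
P_k(y)=\frac1{k!}\prod_{l=0}^{k-1}\Big(y^2+\big(l+\tfrac12\big)^2\Big),\\
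M^\nu_{i,j}=\int_{-\infty}^\infty P_i(y)P_j(y)\,\rho_\nu(y)\,dy,\qquad
\rho_\nu(y)=\frac{y\tanh\pi y}{2\cosh\pi y+2\cos\pi\nu},\\
R^\nu_d=\prod_{l=0}^{d-1}\frac{\Gamma(2l+\frac32+\nu)\,\Gamma(2l+\frac32-\nu)}{(2l)!\,(2l+1)!}.
\end{gather}
We write $M^\nu_{I,J}$ for the submatrix with rows $I$ and columns $J$, both in increasing order. Empty determinants are equal to $1$.

\begin{theorem}\label{main}
Let $r=2$, $\nu_0=\nu_2=\frac13$ and $\nu_1=\frac23$.
\begin{itemize}
\item[(i)] Integral formula: $A_{m,n}=0$ unless $3$ divides $m+n+1$, and
\begin{equation}\label{integral}
A_{3i+2-\e,\,3j+\e}=(-1)^{j+\e}\big(-\tfrac32\big)^{i+j+1}M^{\nu_\e}_{i,j},\qquad i,j\ge0,\quad \e=0,1,2.
\end{equation}
\item[(ii)] Total positivity: Every minor of $M^\nu$ is positive, for $0<\nu<1$. The coefficient $A_\mu$ is non-zero if and only if $\mu$ has empty $3$-core. In that case
\begin{equation}\label{minors}
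A_\mu=\sgn(\sigma_\mu)\big(-\tfrac32\big)^{|\mu|/3}\prod_{\e=0}^2\det M^{\nu_\e}_{I_\e,J_\e},
\end{equation}
so its sign is $(-1)^{|\mu|/3}\sgn(\sigma_\mu)$.
\item[(iii)] Size: For $\mu\ne\emptyset$ with empty $3$-core, put
\[
C_\mu=\frac{(3/2)^{|\mu|/3}}{(2\pi)^d}\prod_{\e=0}^2\det\big((i+j)!\big)_{i\in I_\e,\,j\in J_\e}.
\]
Then $C_\mu>0$ and
\begin{equation}\label{bounds}
R^{1/3}_{d_0}R^{1/3}_{d_2}\le\frac{|A_\mu|}{C_\mu}\le R^{2/3}_{d_1}.
\end{equation}
In particular $K^{-1}d^{-5/36}\le|A_\mu|/C_\mu\le K\,d^{\,7/72}$ for an absolute constant $K$. Both exponents are optimal.
\end{itemize}
\end{theorem}

The symmetry $A_{n,m}=(-1)^{m+n}A_{m,n}$ of \cite{BY} becomes the symmetry of a Gram matrix. The vanishing criterion extends to most other $r$, by a different method. Let $v_p$ be the $p$-adic valuation, let $\Zp=\{a\in\Q:v_p(a)\ge0\}$, and let $h(\kappa)$ be the product of the hook lengths of a partition $\kappa$.

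\begin{theorem}\label{spin}
Let $r\not\equiv1\pmod{24}$. Then $A^{(r)}_\mu\ne0$ if and only if $\mu$ has empty $(r+1)$-core. More precisely, let $p\in\{2,3\}$ divide the denominator of $(r-1)/24$ in lowest terms, and put $\gamma=-(r-1)(2r+1)/24$. Then for every partition $\mu$,
\begin{equation}\label{congruence}
A^{(r)}_\mu\in(1+p\Zp)\cdot s_\mu(\btheta)\big|_{\theta_l=\gamma\,\delta_{l,r+1}}.
\end{equation}
If $\mu$ has empty $(r+1)$-core, then
\begin{equation}\label{valuation}
v_p\big(A^{(r)}_\mu\big)=\frac{|\mu|}{r+1}\,v_p(\gamma)-\sum_{\e=0}^rv_p\big(h(\mu^\e)\big).
\end{equation}
\end{theorem}

One would like the criterion to hold for all $r$. This is false, and in bounded degree we can say how often.

\begin{theorem}\label{exceptions}
For $k\ge1$, let $E_k(X)$ be the number of $r\le X$ such that $A^{(r)}_\mu=0$ for some $\mu$ with empty $(r+1)$-core and $|\mu|\le k(r+1)$. Then $E_k(X)/\log X$ lies between two positive constants, depending on $k$, for all large $X$. An example is $r=313$, $\mu=(247\,|\,66)$.
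\end{theorem}

In Sect.\,\ref{sec:sato} we split $W^{(r)}$ into $r+1$ points of the Grassmannian. Sect.\,\ref{sec:tp} studies the matrices $M^\nu$. The three theorems are proved in Sects.\,\ref{sec:WK}, \ref{sec:spin} and \ref{sec:exc}, and Sect.\,\ref{sec:conclusion} lists what remains open.

\section{Sato Grassmannian and the quotient of a partition}\label{sec:sato}
By a \emph{point} we mean a subspace $W\subset\C((\lambda^{-1}))$ with a basis $w_n=\lambda^n+\mathcal O(\lambda^{n-1})$, $n\ge0$. We define $A_{m,n}(W)$, $A_\mu(W)$ and $\tau_W$ as in \eqref{basis} and \eqref{tau}. For any such basis and any $k$,
\[
\tau_W(\btheta)=\frac{\det\big(w_{b-1}(\lambda_a)\big)_{a,b=1}^k}{\det\big(\lambda_a^{b-1}\big)_{a,b=1}^k}
\qquad\text{at}\quad\theta_l=\frac1l\sum_{a=1}^k\lambda_a^{-l};
\]
this is the Cauchy--Binet computation of \cite{IZ} and \cite[Sect.\,3]{BY}. It follows that
\begin{equation}\label{gauge}
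\tau_{fW}=\exp\Big(\sum_{l\ge1}F_l\theta_l\Big)\tau_W
\qquad\text{if}\quad f=\exp\Big(\sum_{l\ge1}\frac{F_l}l\lambda^{-l}\Big).
\end{equation}

We also consider points in the variable $x=\lambda^N$. Throughout, $u=x^{-1}$ and $\vartheta=u\,\p_u$.

\begin{lemma}\label{factor}
Let $W=\bigoplus_{\e=0}^r\lambda^\e U_\e$, where the $U_\e$ are points in the variable $x$. Then $A_{m,n}(W)=0$ unless $N$ divides $m+n+1$, and
\[
A_{Ni+r-\e,\,Nj+\e}(W)=A_{i,j}(U_\e).
\]
If $\mu$ has non-empty $N$-core, then $A_\mu(W)=0$. Otherwise
\begin{equation}\label{product}
A_\mu(W)=\sgn(\sigma_\mu)\,(-1)^{\sum_a(n_a-\lfloor n_a/N\rfloor)}\prod_{\e=0}^rA_{\mu^\e}(U_\e).
\end{equation}
\end{lemma}
\begin{proof}
The vectors $\lambda^\e\big(x^j+\sum_iA_{i,j}(U_\e)x^{-i-1}\big)$ form the basis \eqref{basis} of $W$. This gives the affine coordinates.

The set $\{\mu_i-i\}_{i\ge1}$ is obtained from $\Z_{<0}$ by deleting the $-n_a-1$ and adding the $m_a$. Removing a rim hook of length $N$ lowers one element of this set by $N$ \cite[I.1, Ex.\,8]{Macdonald}. So the core is empty exactly when each residue class gains as many elements as it loses, that is, when $|I_\e|=|J_\e|$ for all $\e$.

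The matrix $(A_{m_a,n_b}(W))$ is a direct sum of blocks of sizes $|I_\e|\times|J_\e|$. It is singular unless all blocks are square. If they are, permuting the columns by $\sigma_\mu$ gives \eqref{product}.
\end{proof}

\begin{definition}
For $f\in1+u\,\C[[u]]$ and $\eta\in\C$, let $U(f,\eta)$ be the point spanned by $(u^{-1}+\eta\vartheta)^jf$, $j\ge0$.
\end{definition}

Put $\beta_n=\frac{r-1}2-n$. For a Laurent series $g(u)$ and $n\in\Z$ we have
\begin{equation}\label{Qaction}
Q(\lambda^ng)=\lambda^{n+1}\big(1+u(\beta_n+N\vartheta)\big)g.
\end{equation}
In particular $(Q^r-\lambda^r)\lambda^{-s}\in\lambda^{r-s}(rs\,u+u^2\Q[u])$. This shows that $c$ exists, is unique, and lies in $\Q[[u]]$. We may therefore write
\[
Q^nc=\lambda^nf_n(u),\qquad f_n\in1+u\,\Q[[u]].
\]
Since $[Q,\lambda^r]=-r$, we have $Q^{n+r}c=\lambda^rQ^nc-rn\,Q^{n-1}c$. Hence $\lambda^rW^{(r)}\subset W^{(r)}$, and for $n\ge0$
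\begin{align}
f_{n+1}&=f_n+u(\beta_n+N\vartheta)f_n,\label{step}\\
f_{n+r}&=f_n-rn\,uf_{n-1},\label{period}
\end{align}
where the last term is absent for $n=0$.

\begin{lemma}\label{split}
$W^{(r)}=\bigoplus_{\e=0}^r\lambda^\e\,U(f_\e,N)$.
\end{lemma}
\begin{proof}
The operator $\lambda^rQ-\beta_\e$ preserves $W^{(r)}$. By \eqref{Qaction} it sends $\lambda^\e g$ to $\lambda^\e(u^{-1}+N\vartheta)g$. So $\lambda^\e(u^{-1}+N\vartheta)^jf_\e$ lies in $W^{(r)}$. Its leading term is $\lambda^{Nj+\e}$, so these vectors form a basis.
\end{proof}

The two lemmas give the easy half of the vanishing criterion. The real task is to show that no Pl\"ucker coordinate $A_\kappa(U(f_\e,N))$ is zero.

\section{A family of totally positive matrices}\label{sec:tp}
Write $\ii=\sqrt{-1}$. The polynomial $k!\,P_k(y)$ is the product of the factors $y+\ii s$ for $s=-k+\frac12,-k+\frac32,\dots,k-\frac12$. This gives
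\begin{gather}
(k+1)P_{k+1}(y)=\big(y^2+(k+\tfrac12)^2\big)P_k(y),\label{Prec}\\
P_{k+1}(y+\ii)-P_{k+1}(y-\ii)=4\ii y\,P_k(y).\label{Pdiff}
\end{gather}
For $\nu\in\C$, define a linear functional $L^\nu$ on even polynomials by
\[
L^\nu(P_k)=P_{k+1}(\ii\nu),\qquad k\ge0,
\]
and put $L^\nu_{i,j}=L^\nu(P_iP_j)$. By \eqref{Prec}, the matrices $(L^\nu_{i,j})$ and $(M^\nu_{i,j})$ both satisfy the linear recursion
\begin{equation}\label{linear}
(i+1)X_{i+1,j}-(j+1)X_{i,j+1}=(i-j)(i+j+1)X_{i,j},\qquad i,j\ge0.
\end{equation}
A solution of \eqref{linear} is determined by its column $j=0$.

\begin{lemma}\label{moments}
For $0<\nu<1$ we have $L^\nu_{i,j}=2\cos(\pi\nu)\,M^\nu_{i,j}$. Moreover $M^{1/2}_{i,j}=(i+j)!/(2\pi)$.
\end{lemma}
\begin{proof}
The function
\[
w(y)=\tanh\pi y-\frac{\sinh\pi y}{\cosh\pi y+\cos\pi\nu}
\]
has period $2\ii$ and decays exponentially as $\operatorname{Re}y\to\pm\infty$. It satisfies $y\,w(y)=2\cos(\pi\nu)\rho_\nu(y)$. By \eqref{Pdiff},
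\[
4\ii\int_\R yP_k(y)w(y)\,dy=\Big(\int_{\R+2\ii}-\int_\R\Big)P_{k+1}(y-\ii)\,w(y)\,dy.
\]
In the strip $0<\operatorname{Im}y<2$, the poles $\ii/2$ and $3\ii/2$ of $\tanh\pi y$ are cancelled by zeros of $P_{k+1}(y-\ii)$. The second term of $w$ has simple poles at $\ii(1\pm\nu)$, with residue $-1/\pi$. So the right side is $4\ii P_{k+1}(\ii\nu)$, which proves the first claim.

By the reflection formula,
\begin{equation}\label{reflection}
\frac{P_k(\ii\nu)}{2\cos\pi\nu}=\frac{\Gamma(k+\frac12+\nu)\,\Gamma(k+\frac12-\nu)}{2\pi\,k!}.
\end{equation}
Letting $\nu\to\frac12$ gives $M^{1/2}_{i,0}=i!/(2\pi)$. Finally, $(i+j)!$ satisfies \eqref{linear}.
\end{proof}

Put $[d]=\{0,\dots,d-1\}$.

\begin{lemma}\label{principal}
$\det M^\nu_{[d],[d]}=R^\nu_d\,\prod_{l=0}^{d-1}\big(l!^2/(2\pi)\big)$.
\end{lemma}
\begin{proof}
By Lemma \ref{moments}, \eqref{reflection} and continuity at $\nu=\frac12$, it suffices to prove
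\begin{equation}\label{detL}
\det\big(L^\nu_{i,j}\big)_{i,j\in[d]}=\prod_{l=0}^{d-1}\frac{l!^2}{(2l)!}\,P_{2l+1}(\ii\nu).
\end{equation}
Both sides are polynomials in $\alpha=\frac14-\nu^2$. Since $P_iP_j-\binom{i+j}iP_{i+j}$ has degree less than $2(i+j)$, the leading term of $L^\nu_{i,j}$ is $\alpha^{i+j+1}/\big(i!\,j!\,(i+j+1)\big)$. The Hilbert determinant of size $d$ is $\prod_{l<d}l!^4/\big((2l)!(2l+1)!\big)$. Hence the two sides of \eqref{detL} have degree $d^2$ and the same leading coefficient.

The zeros of the right side are $\alpha=-n(n+1)$ for $0\le n\le2d-2$, with multiplicity $d-\lceil n/2\rceil$. They correspond to $\nu=n+\frac12$. By \eqref{Pdiff}, the functional $L^\nu-L^{\nu-2}$ is a multiple of evaluation at $y=\ii(\nu-1)$. Also $L^{\pm1/2}=0$. So $L^{n+1/2}$ is a combination of $\lceil n/2\rceil$ evaluations, and the matrix $(L^{n+1/2}_{i,j})$ has rank at most $\lceil n/2\rceil$. The left side of \eqref{detL} therefore vanishes to order at least $d-\lceil n/2\rceil$ at $\alpha=-n(n+1)$. This proves \eqref{detL}.
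\end{proof}

The next lemma is the classical total positivity of a Newton basis; we include the short proof. Put $\Delta(\mathbf y)=\prod_{a<b}(y_b^2-y_a^2)$ for $\mathbf y=(y_1,\dots,y_d)$.

\begin{lemma}\label{newton}
For $I=\{i_1<\dots<i_d\}$ we have $\det\big(P_{i_a}(y_b)\big)=\Delta(\mathbf y)S_I(\mathbf y)$, where $S_I$ is a non-zero polynomial with non-negative coefficients. The polynomial $S_{[d]}$ is constant.
\end{lemma}
\begin{proof}
Let $e^s_k=k!\,P_k$ for $k\le s$, and $e^s_k=y^{2(k-s)}s!\,P_s$ for $k\ge s$. We prove the first claim for $\det(e^s_{i_a}(y_b))$ by induction on $s$, and then take $s\ge i_d$. For $s=0$, the quotient by $\Delta$ is a Schur polynomial in the $y_b^2$.

We have $e^{s+1}_k=e^s_k$ for $k\le s$, and $e^{s+1}_k=e^s_k+(s+\frac12)^2e^s_{k-1}$ for $k>s$. Expand the determinant for $s+1$ by linearity in the rows. In each term every index stays fixed or drops by one, so the indices remain weakly increasing. Each term is thus zero or a positive multiple of a determinant covered by the induction hypothesis. The term in which no index drops has coefficient $1$. This completes the induction. The last claim follows by comparing degrees.
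\end{proof}

We will use the FKG inequality for densities \cite{KR}. It says the following. Suppose that a probability density $\varphi$ on $(0,\infty)^d$ satisfies
\begin{equation}\label{mtp}
\varphi(\mathbf y\vee\mathbf y')\,\varphi(\mathbf y\wedge\mathbf y')\ge\varphi(\mathbf y)\,\varphi(\mathbf y'),
\end{equation}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Then $\mathbb E[g_1g_2]\ge\mathbb E[g_1]\,\mathbb E[g_2]$ for all square integrable functions $g_1,g_2$ that are non-decreasing in each variable.

\begin{proposition}\label{positive}
Let $|I|=|J|=d$. On the interval $0<\nu<1$, the minor $\det M^\nu_{I,J}$ is positive and non-decreasing, while $\det M^\nu_{I,J}/R^\nu_d$ is non-increasing.
\end{proposition}
\begin{proof}
By Andr\'eief's identity and Lemma \ref{newton},
\begin{equation}\label{andreief}
\det M^\nu_{I,J}=2^d\int_{0<y_1<\dots<y_d}S_IS_J\,\Delta^2\prod_{a=1}^d\rho_\nu(y_a)\,d\mathbf y.
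\end{equation}
For $y>0$ the weight $\rho_\nu(y)$ is positive and increasing in $\nu$. This proves the first two claims.

Let $\mathbb E_\nu$ be the expectation for the density on $(0,\infty)^d$ proportional to
\[
\prod_{a<b}(y_b^2-y_a^2)_+^2\,\prod_a\rho_\nu(y_a),\qquad\text{where } z_+=\max(z,0).
\]
This density satisfies \eqref{mtp}, because each factor does. Indeed, for $s\le s'$ and $t\le t'$ we have $(t-s)_+(t'-s')_+\ge(t'-s)_+(t-s')_+$: either the right side is zero, or the difference is $(s'-s)(t'-t)$.

By \eqref{andreief} and Lemma \ref{principal}, $\det M^\nu_{I,J}/R^\nu_d$ equals $\mathbb E_\nu[S_IS_J]$ times a positive constant independent of $\nu$. For $\nu<\nu'$ the function
\[
g=\prod_a\frac{\rho_\nu(y_a)}{\rho_{\nu'}(y_a)}=\prod_a\frac{\cosh\pi y_a+\cos\pi\nu'}{\cosh\pi y_a+\cos\pi\nu}
\]
is bounded and increasing in each variable. The polynomial $S_IS_J$ is non-decreasing in each variable. Hence
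\[
\mathbb E_\nu[S_IS_J]=\frac{\mathbb E_{\nu'}[S_IS_J\,g]}{\mathbb E_{\nu'}[g]}\ge\mathbb E_{\nu'}[S_IS_J].\qedhere
\]
\end{proof}

\section{Application to the Witten--Kontsevich tau function}\label{sec:WK}
Let $r=2$ and $U_\e=U(f_\e,3)$. Here $f_0=f_2=\sum_kc_ku^k$ and $f_1=\sum_kq_ku^k$ are the Airy series \cite{KS,BY}, with
\[
c_k=\frac{(-1)^k(6k)!}{288^k\,(3k)!\,(2k)!},\qquad q_k=\frac{1+6k}{1-6k}\,c_k.
\]
Since
\[
\frac{c_{k+1}}{c_k}=-\frac{(6k+1)(6k+5)}{24(k+1)},\qquad
\frac{q_{k+1}}{q_k}=-\frac{(6k-1)(6k+7)}{24(k+1)},
\]
comparison with \eqref{Prec} gives
\begin{equation}\label{airy}
f_\e=\sum_{k\ge0}\big(-\tfrac32\big)^kP_k(\ii\nu_\e)\,u^k,\qquad\e=0,1,2.
\end{equation}

\begin{proposition}\label{gram}
$A_{i,j}(U_\e)=(-1)^j\big(-\frac32\big)^{i+j+1}L^{\nu_\e}_{i,j}$.
\end{proposition}
\begin{proof}
The space $U_\e$ is preserved by $D=u^{-1}+3\vartheta=x-3x\p_x$. It is also preserved by $x^2=\lambda^6$, by Lemma \ref{split} and the inclusion $\lambda^2W^{(2)}\subset W^{(2)}$. Hence it is preserved by $T=\frac16\big(x^2-D(D-3)\big)$. For all $j\in\Z$,
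\[
Tx^j=(j+1)x^{j+1}-\tfrac32j(j+1)x^j.
\]
In particular $Tx^{-1}=0$, so $T$ preserves both $\C[x]$ and $x^{-1}\C[[x^{-1}]]$.

Write $B_{i,j}=A_{i,j}(U_\e)$ and $w_j=x^j+\sum_iB_{i,j}x^{-i-1}$. An element of $U_\e$ is determined by its polynomial part. Therefore $Tw_j=(j+1)w_{j+1}-\frac32j(j+1)w_j$. The coefficient of $x^{-i-1}$ in this identity is
\[
-(i+1)B_{i+1,j}-\tfrac32i(i+1)B_{i,j}=(j+1)B_{i,j+1}-\tfrac32j(j+1)B_{i,j}.
\]
This says that $X_{i,j}=(-1)^j(-\frac32)^{-i-j-1}B_{i,j}$ satisfies \eqref{linear}. Since $w_0=f_\e$, formula \eqref{airy} gives $X_{i,0}=P_{i+1}(\ii\nu_\e)=L^{\nu_\e}_{i,0}$. Hence $X_{i,j}=L^{\nu_\e}_{i,j}$ for all $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $2\cos\pi\nu_\e=(-1)^\e$. So (i) follows from Lemmas \ref{factor}, \ref{split}, \ref{moments} and Prop.\,\ref{gram}.

For $n=3j+\e$, the factor $(-1)^{j+\e}$ in \eqref{integral} equals $(-1)^n$. These factors cancel the sign in \eqref{tau}, and the block decomposition of Lemma \ref{factor} gives \eqref{minors}. The rest of (ii) follows from Prop.\,\ref{positive}.

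Since $R^{1/2}_d=1$, the same proposition gives, for $|I|=|J|=d$,
\[
R^{1/3}_d\le\frac{\det M^{1/3}_{I,J}}{\det M^{1/2}_{I,J}}\le1\le\frac{\det M^{2/3}_{I,J}}{\det M^{1/2}_{I,J}}\le R^{2/3}_d.
\]
Together with \eqref{minors} and the formula for $M^{1/2}$, this proves \eqref{bounds}.

By Stirling's formula, the $l$-th factor of $R^\nu_d$ is $1+(\nu^2-\frac14)/(2l)+\mathcal O(l^{-2})$. So $R^\nu_d$ is asymptotic to a positive multiple of $d^{(\nu^2-1/4)/2}$. The exponent is $-5/72$ for $\nu=\frac13$ and $7/72$ for $\nu=\frac23$. This gives the bounds in terms of $d$.

By Lemma \ref{principal}, the upper bound in \eqref{bounds} is attained when $d_0=d_2=0$ and $I_1=J_1=[d]$. The lower bound is attained when $d$ is even, $d_1=0$ and $I_0=J_0=I_2=J_2=[d/2]$. Hence both exponents are optimal.
\end{proof}

\begin{example}
Lemma \ref{moments} gives $M^{1/3}_{0,0}=\frac5{36}$ and $M^{2/3}_{0,0}=\frac7{36}$. For $\mu=(3,3)=(2,1\,|\,1,0)$ the permutation $\sigma_\mu$ is a transposition. So $A_\mu=-\frac94\cdot\frac5{36}\cdot\frac7{36}=-\frac{70}{1152}$, as in \eqref{deg6}. The two partitions missing from \eqref{deg6} are the $3$-cores $(4,2)$ and $(2,2,1,1)$.
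\end{example}

\begin{remark}
The series \eqref{airy} are the asymptotic series of the Bessel functions $K_{1/3}$ and $K_{2/3}$. For general $\nu$, such series define the generalized Br\'ezin--Gross--Witten tau function studied by Alexandrov \cite{Alexandrov}. The drop in rank used in Lemma \ref{principal} corresponds to his polynomial solutions at half-integer $\nu$. The factor $y\tanh\pi y$ in $\rho_\nu$ is the Plancherel density of the Mehler--Fock transform.
\end{remark}

\section{Application to the $r$-spin tau functions}\label{sec:spin}
We first give a criterion, in terms of $\vartheta\log f$, for all Pl\"ucker coordinates of $U(f,\eta)$ to be non-zero.

\begin{proposition}\label{criterion}
Let $p$ be a prime, let $\gamma\in\Q\setminus\{0\}$, and write $\vartheta\log f=\sum_{l\ge1}F_lu^l$. Suppose that
\[
\eta\in\gamma\,p\Zp,\qquad F_1\in\gamma(1+p\Zp),\qquad F_l\in\gamma^l\,p\Zp\quad(l\ge2).
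\]
Then for every partition $\kappa$,
\[
A_\kappa\big(U(f,\eta)\big)\in\frac{\gamma^{|\kappa|}}{h(\kappa)}\,(1+p\Zp).
\]
\end{proposition}
\begin{proof}
Replacing $u$ by $u/\gamma$ divides $\eta$, $F_l$ and $A_\kappa$ by $\gamma$, $\gamma^l$ and $\gamma^{|\kappa|}$ respectively. So we may assume $\gamma=1$.

Put $U=U(f,\eta)$. The point $U'=f^{-1}U$ has the basis
\[
\Big(u^{-1}+\eta\vartheta+\eta\sum_lF_lu^l\Big)^j\cdot1\ \in\ u^{-j}\big(1+pu\,\Zp[[u]]\big),\qquad j\ge0.
\]
By Gauss elimination, its affine coordinates lie in $p\Zp$. Hence so do all $A_\kappa(U')$ with $\kappa\ne\emptyset$.

For a partition $\varrho$, put $\p_\varrho=\prod_i\p/\p\theta_{\varrho_i}$. By the Frobenius formula \cite[I.7]{Macdonald}, $\p_\varrho s_\kappa(0)$ is the character value $\chi^\kappa_\varrho\in\Z$ if $|\varrho|=|\kappa|$, and is zero otherwise. So $\p_\varrho\tau_{U'}(0)\in p\Zp$ for $\varrho\ne\emptyset$. By \eqref{gauge} and the Leibniz rule,
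\[
\p_\varrho\tau_U(0)\equiv\prod_iF_{\varrho_i}\equiv
\begin{cases}1&\text{if all parts of $\varrho$ equal $1$},\\0&\text{otherwise}\end{cases}
\pmod{p\Zp}.
\]
Let $k=|\kappa|$, and let $\mathcal C_\varrho$ be the class of permutations of cycle type $\varrho$. Orthogonality of characters and the hook length formula give
\[
h(\kappa)\,A_\kappa(U)=\sum_{|\varrho|=k}\frac{|\mathcal C_\varrho|\,\chi^\kappa_\varrho}{\chi^\kappa_{(1^k)}}\;\p_\varrho\tau_U(0).
\]
The fractions are values of a central character. They are algebraic integers \cite[\S6.5]{Serre} and are rational, so they are integers. The one with $\varrho=(1^k)$ equals $1$. Hence the sum lies in $1+p\Zp$.
\end{proof}

To apply this we need the denominators of the series
\[
G_n=\vartheta\log f_n=\sum_{k\ge1}F_k(r,n)\,u^k.
\]
By \eqref{step},
\begin{equation}\label{riccati}
Y_n:=\frac{f_{n+1}}{f_n}=1+u(\beta_n+NG_n),\qquad G_{n+1}=G_n+\vartheta\log Y_n.
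\end{equation}
We start with $n=0$, for which we use the Schwinger--Dyson equations of the $r$-Airy integral in algebraic form. Define a $\Q$-linear map $\langle\,\cdot\,\rangle:\Q[\xi]\to\Q[[u]]$ by $\langle(1+\xi)^n\rangle=f_n/f_0$, and put
\[
\omega_j=\langle\xi^j\rangle,\qquad a_l=\frac1r\binom rl=\frac1l\binom{r-1}{l-1}\quad(l\ge1).
\]
We assign the weight $l-1$ to $a_l$. The symbol $[u^k]$ denotes the coefficient of $u^k$.

\begin{lemma}\label{sd}
For every $r\ge2$ we have $\omega_0=1$, $[u^k]\omega_j=0$ for $j>2k$, and
\begin{equation}\label{sdrec}
\omega_{j+1}=-ju\,\omega_{j-1}-\sum_{l\ge2}a_l\,\omega_{j+l},\qquad j\ge0.
\end{equation}
These conditions determine the $\omega_j$ over any commutative ring. They express $[u^k]\omega_j$ as a polynomial in $a_2,a_3,\dots$, homogeneous of weight $2k-j$, with integer coefficients independent of $r$. For $k\ge1$,
\begin{equation}\label{twoformulas}
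F_k(r,0)=\frac1N[u^{k+1}]\,\omega_1=-\sum_{j=2}^{2k+2}\frac{a_{j-1}}j\,[u^{k+1}]\,\omega_j.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{step} and induction on $k$, the coefficient $[u^k]f_n$ is a polynomial in $n$ of degree at most $2k$. The same then holds for $[u^k](f_n/f_0)$. As $\omega_j$ is the $j$-th finite difference of $f_n/f_0$ at $n=0$, we get $[u^k]\omega_j=0$ for $j>2k$.

Let $V=\sum_{j\ge2}a_{j-1}\xi^j/j$, so that $V'=((1+\xi)^r-1)/r$. Equation \eqref{period} says that $\langle V'g\rangle=-u\langle g'\rangle$ for $g=(1+\xi)^n$, and hence for all polynomials $g$. Taking $g=\xi^j$ gives \eqref{sdrec}. This recursion computes $[u^k]\omega_j$ without any division, by increasing induction on $k$ and, for fixed $k$, decreasing induction on $j$. It respects the weights.

The first formula in \eqref{twoformulas} follows from $\omega_1=Y_0-1$ and \eqref{riccati}. For the second, the identity $NV=(1+\xi)V'-\xi$ gives $N\langle V\rangle=-u-\omega_1$.
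\end{proof}

From now on $\gamma=-(r-1)(2r+1)/24$. The recursion \eqref{sdrec} gives
\[
[u^2]\omega_1=-5a_2^3+8a_2a_3-3a_4=N\gamma.
\]
By \eqref{riccati} we have $F_1(r,n+1)-F_1(r,n)=\beta_n$. Therefore
\begin{equation}\label{first}
F_1(r,n)=\gamma+\frac{n(r-n)}2=\frac{r^2+r+1-3(r-2n)^2}{24}.
\end{equation}

\begin{lemma}\label{denominators}
Let $p$ divide the denominator of $(r-1)/24$. Then $v_p(\gamma)<0$, and for all $n\ge0$,
\begin{equation}\label{Gcong}
G_n(u/\gamma)\in u+pu\,\Zp[[u]].
\end{equation}
\end{lemma}
\begin{proof}
Put $e=-v_p(\gamma)$. If $p=3$, then $r\not\equiv1\pmod 3$ and $e=1$. If $p=2$, then $e=3$ for even $r$, $e=2$ for $r\equiv3\pmod4$, and $e=1$ for $r\equiv5\pmod8$.

First let $n=0$, and write $F_k=F_k(r,0)$. Since $F_1=\gamma$, we must show that $v_p(F_k)>-ke$ for $k\ge2$.

\emph{Case 1: $p\nmid r$.} All $a_l$ lie in $\Zp$, and so do all coefficients of the $\omega_j$. If $p^e\ge3$, the second formula in \eqref{twoformulas} gives the claim, because $2k+2<3^k\le p^{ke}$. Otherwise $p=2$ and $r\equiv5\pmod 8$. Then $v_2(N)=1$, and the first formula gives $v_2(F_k)\ge-1>-k$.

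\emph{Case 2: $p=2$ divides $r$.} Here $N$ is odd and $v_2(a_l)\ge-v_2(l)\ge-(l-1)$. As $[u^{k+1}]\omega_1$ has weight $2k+1$, we get $v_2(F_k)\ge-(2k+1)>-3k$.

\emph{Case 3: $p=3$ divides $r$.} Here $3\nmid N$ and $v_3(a_l)\ge-v_3(l)$. So the number $2v_3(a_l)+l-1$ is at least $1$ for $l=2$, at least $0$ for $l=3$, and at least $3$ for $l\ge4$. It follows that every monomial of weight $2k+1$ other than $a_2a_3^k$ has valuation greater than $-k$. Also $v_3(a_2a_3^k)\ge-k$. It remains to show that the coefficient of $a_2a_3^k$ in $[u^{k+1}]\omega_1$ is divisible by $3$ for $k\ge2$.

To see this, regard the $a_l$ as indeterminates and work modulo the ideal $(3,a_2^2,a_4,a_5,\dots)$. Direct substitution shows that \eqref{sdrec} is solved by
\[
\omega_0=1,\quad\omega_1=a_2u-a_2a_3u^2,\quad\omega_2=-u,\quad\omega_3=a_2u^2,\quad\omega_5=-a_2u^3,
\]
with all other $\omega_j$ equal to zero. By the uniqueness in Lemma \ref{sd}, $[u^{k+1}]\omega_1$ lies in the ideal for $k\ge2$. This proves \eqref{Gcong} for $n=0$.

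Now suppose that \eqref{Gcong} holds for $n$. We have $N/\gamma\in p\Zp$. We also have $\beta_n/\gamma\in p\Zp$: indeed $\beta_n\in\Zp$ unless $p=2$ and $r$ is even, and then $v_2(\beta_n)=-1$ and $e=3$. So \eqref{riccati} gives $Y_n(u/\gamma)\in1+pu\,\Zp[[u]]$. Hence $(\vartheta Y_n/Y_n)(u/\gamma)\in pu\,\Zp[[u]]$, and \eqref{Gcong} holds for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
By Lemma \ref{denominators}, Prop.\,\ref{criterion} applies to each $U(f_\e,N)$. By Lemmas \ref{factor} and \ref{split}, $A^{(r)}_\mu$ is zero if the core of $\mu$ is non-empty, and otherwise
\[
A^{(r)}_\mu\in\pm\,\frac{\gamma^{|\mu|/N}}{\prod_\e h(\mu^\e)}\,(1+p\Zp),
\]
with the sign of \eqref{product}. This proves the criterion and \eqref{valuation}.

Lemma \ref{factor} also applies to $W_0=\exp(\gamma\lambda^{-N})\,\C[\lambda]$. By \eqref{gauge}, each component of $W_0$ has the tau function $\exp(\gamma\theta_1)$, whose Schur coefficients are $\gamma^{|\kappa|}/h(\kappa)$. Hence $A^{(r)}_\mu\in(1+p\Zp)A_\mu(W_0)$. Finally $\tau_{W_0}=\exp(N\gamma\theta_N)$, so by the Cauchy identity $A_\mu(W_0)$ is the value of $s_\mu$ at $\theta_l=\gamma\,\delta_{l,N}$. This proves \eqref{congruence}.
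\end{proof}

\section{The case $r\equiv1\pmod{24}$}\label{sec:exc}
We now let $r$ and $n$ vary. Denote by $B_k(z)$ the Bernoulli polynomials, and put $\phi_k(z)=-B_{k+1}(z)/(k+1)$. These polynomials are characterized by
\begin{equation}\label{bernoulli}
\phi_0=\tfrac12-z,\qquad\phi_k'=k\,\phi_{k-1},\qquad\int_0^1\phi_k(z)\,dz=0\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{top}
For $k\ge1$, $F_k(r,n)$ is a polynomial in $\Q[r,n]$ of degree $2k$, with leading form $r^{2k}\phi_k(n/r)$.
\end{lemma}
\begin{proof}
The number $a_l$ is a polynomial in $r$ of degree $l-1$. By the second formula in \eqref{twoformulas}, $F_k(r,0)$ is therefore a polynomial in $r$ of degree at most $2k$. By \eqref{riccati},
\[
F_k(r,n)=F_k(r,0)+k\sum_{m=0}^{n-1}[u^k]\log Y_m.
\]
Assume that for $1\le l<k$ the function $F_l$ is a polynomial of degree at most $2l$. Write its part of degree $2l$ as $r^{2l}\tilde\phi_l(n/r)$, and put $\tilde\phi_0=\frac12-z$. For $1\le l\le k$, the polynomial $[u^l]Y_n$ then has degree at most $2l-1$, and its part of that degree is $r^{2l-1}\tilde\phi_{l-1}(n/r)$. The non-linear terms of $[u^k]\log Y_n$ have degree at most $2k-2$. Hence
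\[
[u^k]\log Y_n=r^{2k-1}\tilde\phi_{k-1}(n/r)+(\text{terms of degree at most }2k-2).
\]
Summing over $n$, we see that $F_k$ is a polynomial of degree at most $2k$ and that $\tilde\phi_k'=k\tilde\phi_{k-1}$.

Since $f_r=f_0$, we have $\sum_{n=0}^{r-1}[u^k]\log Y_n=0$ for all $r\ge2$. The coefficient of $r^{2k}$ in this polynomial identity is $\int_0^1\tilde\phi_{k-1}$. So the $\tilde\phi_k$ satisfy \eqref{bernoulli}, and $\tilde\phi_k=\phi_k$.
\end{proof}

\begin{lemma}\label{infinity}
For each partition $\kappa\ne\emptyset$, the function $\Phi_\kappa(r,n)=A_\kappa(U(f_n,r+1))$ is a polynomial in $\Q[r,n]$ of degree $2|\kappa|$. Its leading form has no zero in $\mathbb P^1(\Q)$.
\end{lemma}
\begin{proof}
The coordinate $A_\kappa(U(f,\eta))$ is a polynomial over $\Q$ in $\eta,F_1,F_2,\dots$. It is homogeneous of weight $|\kappa|$ when $\eta$ has weight $1$ and $F_k$ has weight $k$. Now $\eta=r+1$ has degree $1<2$ in $(r,n)$, and $F_k$ has degree $2k$. So $\Phi_\kappa$ has degree at most $2|\kappa|$. Its part of that degree is obtained by setting $\eta=0$ and replacing each $F_k$ by $r^{2k}\phi_k(n/r)$. At every rational point we show that Prop.\,\ref{criterion} applies to these values, with $p=2$ and with the value of $F_1$ as the scale factor.

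At $(r,n)=(0,1)$, the values are $-\frac12$ for $k=1$ and $0$ for $k\ge2$, so the hypotheses hold.

At $(r,n)=(1,z)$ with $z\in\Q$, we need $\phi_1(z)\ne0$ and $v_2(\phi_k(z))>k\,v_2(\phi_1(z))$ for $k\ge2$. We have $\phi_1=-\frac12(z^2-z+\frac16)$. The Bernoulli numbers have $v_2\ge-1$ by the von Staudt--Clausen theorem, and $v_2(k+1)\le k-1$ for $k\ge2$. If $v_2(z)\ge0$, then
\[
v_2(\phi_1(z))=-2,\qquad v_2(\phi_k(z))\ge-k>-2k.
\]
If $v_2(z)=-s<0$, then
\[
v_2(\phi_1(z))=-2s-1,\qquad v_2(\phi_k(z))\ge-(k+1)s-(k-1)>-k(2s+1).\qedhere
\]
\end{proof}

We use Siegel's theorem \cite{Siegel} in the following form. If an absolutely irreducible affine plane curve over $\Q$ has infinitely many integer points, then its smooth projective model has genus zero and at most two points at infinity. The next lemma is a standard consequence.

\begin{lemma}\label{count}
Suppose that the leading form of a non-constant $\Phi\in\Q[r,n]$ has no zero in $\mathbb P^1(\Q)$. Then $\Phi$ has $\mathcal O(\log X)$ integer zeros with $|r|,|n|\le X$.
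\end{lemma}
\begin{proof}
The hypothesis passes to factors. So we may assume that $\Phi$ is irreducible over $\Q$ and has infinitely many integer zeros. Then $\Phi$ is absolutely irreducible, since otherwise its rational zeros would lie on two distinct conjugate components.

No point at infinity of the smooth model is rational, as it would give a rational zero of the leading form. By Siegel's theorem the genus is zero and there are exactly two points at infinity, conjugate over a quadratic field $\mathbb K$. Choose a function $g$ over $\mathbb K$ whose divisor is their difference. It is injective on the smooth model.

Both $g$ and $1/g$ are integral over the coordinate ring of the affine curve. So there is an integer $b\ge1$ such that $bg$ and $b/g$ satisfy monic equations with coefficients in $\Z[r,n]$. At a non-singular integer point with $|r|,|n|\le X$, the value of $bg$ is then an integer of $\mathbb K$ that divides $b^2$, and its conjugates are bounded by a fixed power of $X$. The divisors of $b^2$ lie in finitely many cosets of the unit group, which has rank at most one. Hence there are $\mathcal O(\log X)$ possible values. The singular points are finite in number.
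\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptions}]
By Lemmas \ref{factor} and \ref{split}, if $r$ is counted by $E_k(X)$, then $\Phi_\kappa(r,n)=0$ for some $0\le n\le r$ and some $\kappa$ with $1\le|\kappa|\le k$. There are finitely many such $\kappa$. The upper bound now follows from Lemmas \ref{infinity} and \ref{count}.

For the lower bound, take $j\ge1$ and write $(2+\sqrt3)^{4j+1}=a+b\sqrt3$. Then $a^2-3b^2=1$. Since $(2+\sqrt3)^4=97+56\sqrt3$, we have $a\equiv2$ and $b\equiv1$ modulo $8$. So $r=(3b-1)/2$ and $a/2$ are odd integers, and
\[
r^2+r+1=3(a/2)^2.
\]
In particular $a/2\le r$, so $n=(r-a/2)/2$ is an integer between $0$ and $r$. The hook $\mu=(r-n\,|\,n)$ has size $r+1$ and empty $(r+1)$-core. By \eqref{first},
\[
A^{(r)}_\mu=(-1)^nA^{(r)}_{r-n,n}=(-1)^nF_1(r,n)=0.
\]
These values of $r$ grow geometrically in $j$, which gives the lower bound. For $j=1$ we get $a=362$, $b=209$, $r=313$ and $n=66$.
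\end{proof}

\section{Conclusion}\label{sec:conclusion}
The Schur polynomials occurring in $\tau^{(r)}$ are now known for all $r\not\equiv1\pmod{24}$, and the signs of their coefficients are known for $r=2$. Two questions remain.

The first is to find all $r\equiv1\pmod{24}$ for which the core criterion fails. We do not know whether there are any besides those constructed in Sect.\,\ref{sec:exc}. Our upper bound for $E_k(X)$ is not uniform in $k$, and it does not decide any single value such as $r=25$.

The second is to determine the signs of the $A^{(r)}_\mu$ for $r\ge3$. The Gram representation in Prop.\,\ref{gram} comes from the second order operator $T$, whose construction uses the KdV condition $\lambda^2W\subset W$.

\end{document}
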